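# A short bijective proof of the Tsuchioka–Watanabe partition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsuchioka and Watanabe extended Schur's partition theorem to every odd modulus using perfect crystals. We give an elementary bijective proof. We draw a partition as a stack of non-crossing paths, and flip corners until the two classes of partitions being compared coincide. The same paths give a refinement by the number of parts and a short derivation of the crystal structure.

## 1. Introduction

Fix an odd integer $p=2h+1\ge3$. A partition is *$p$-strict* if only multiples of $p$ may be repeated. Following [TW, Definition 1.2], let $S_p$ be the set of $p$-strict partitions $\lambda$ with the following two properties.

**(S)** $\lambda_i-\lambda_{i+h}\ge p$ whenever both parts exist, with strict inequality if $p\mid\lambda_i$.

**(F)** No run of consecutive parts is a shift, by a nonnegative multiple of $p$, of one of the patterns
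$$(p+d,\ *^{d-1},\ p-d),\qquad (h+d,\ *^{d-1},\ h+1-d),\qquad (2p+d,\ *^{h+d-1},\ p-d).$$
Here $1\le d<h$, and $*^r$ stands for $r$ arbitrary parts.

Let $D_p$ be the set of partitions into distinct parts not divisible by $p$.

**Theorem A** ([TW, Theorem 1.4]). *For every odd $p\ge3$, each nonnegative integer has equally many partitions in $S_p$, partitions in $D_p$, and partitions into odd parts not divisible by $p$.*

**Previous results.** The case $p=3$ is due to Schur [Sch]. Gleissberg [G] refined it by the number of parts, and Bressoud [B] gave a bijection. The case $p=5$ was conjectured by Andrews [A] and proved, in refined form and with computer assistance, by Andrews, Bessenrodt and Olsson [ABO]. A combinatorial proof for $p=5$, by Padmavathamma and Ruby Salestina, is reported in [PCRK].

For general $p$, the only proof I know is that of [TW]. It establishes a "zigzag" decomposition of $S_p$ and the behaviour of Kashiwara operators by case analysis, and identifies the factors with a Kirillov–Reshetikhin crystal. It then uses the perfectness of that crystal, the Kyoto path realization, and the principally specialized character of the basic $A^{(2)}_{p-1}$-module.

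**What is new.** Sections 2–4 prove Theorem A by an explicit bijection $S_p\to D_p$. The proof consists of three elementary lemmas and quotes no outside result.

Two supplements, not needed for Theorem A, follow. Section 5 extends the refinements of [G] and [ABO] to all $p$, which appears to be new. Section 6 recovers the crystal theorem [TW, Theorem 1.11] without perfect crystals. The second family $\mathsf{Schur}_p$ in [TW] is by definition a size-preserving injective image of $S_p$, so Theorem A counts it too. Its other properties are not revisited here.

**Sources of ideas.** Lemma 1 is the zigzag decomposition of [TW, §2], in coordinates that reduce it to sorting two paths. Lemma 2 adapts the Bender–Knuth involution [BK]. Moving by an affine Weyl group to an easy case is an idea familiar from blocks of symmetric groups [Sco, CK].

**Notation.** Let $m_a$ be the multiplicity of $a$ in $\lambda$. Let $L(a)$ be the number of parts greater than $a$, and $N[a,b]$ the number of parts in $[a,b]$.

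Write each part uniquely as $jp+c$ with $-h\le c\le h$. Call $j\ge0$ its *level* and $c$ its *colour*. For $1\le c\le h$ put
$$n_c=\#\{\text{parts of colour }c\}-\#\{\text{parts of colour }-c\}.$$
Let $e$ be the sum of the levels of all parts, and put
$$k=e-\sum_{c=1}^h\binom{n_c}{2},\qquad\text{where }\binom x2=\frac{x(x-1)}2 .$$
Let $S(n,k)$ and $D(n,k)$ be the subsets of $S_p$ and $D_p$ with given $n=(n_1,\dots,n_h)$ and $k$. These data determine the size $|\lambda|=pe+\sum_c c\,n_c$. We shall construct bijections $S(n,k)\to D(n,k)$.

## 2. Partitions as stacks of paths

A *path* is a function $P:\{0,\dots,h\}\to\mathbb Z$ with $P(0)$ even and all steps $P(c)-P(c-1)$ equal to $\pm1$. We call $c$ the *column*. Two paths *meet* in a column if they agree there. By parity, two paths cannot change order without meeting, so their pointwise minimum and maximum are paths. The *ground paths* $G_0,G_1,\dots$ are
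$$G_{2j}(c)=2jh+c,\qquad G_{2j-1}(c)=2jh-c.$$
A *stack* is a sequence of paths $P_0\le P_1\le P_2\le\cdots$ such that

- any two consecutive paths meet;
- $P_{2j}(h)=P_{2j+1}(h)$ for all $j\ge0$;
- $P_i=G_i$ for all large $i$.

For a $p$-strict partition define
$$U_j(c)=2jh+c+2L(jp+c)\quad(j\ge0),\qquad V_j(c)=2jh-c+2L(jp-c-1)\quad(j\ge1).\tag{1}$$

**Lemma 1.** *The formulas*
$$P_0=U_0,\qquad P_{2j-1}=\min(U_j,V_j),\qquad P_{2j}=\max(U_j,V_j)\quad(j\ge1)$$
*define a bijection from $S_p$ to the set of stacks.*

*Proof.* We have $V_j(0)-U_j(0)=2m_{jp}$ and
$$U_j(c)-U_j(c-1)=1-2m_{jp+c},\qquad V_j(c)-V_j(c-1)=-1+2m_{jp-c}.\tag{2}$$
Each $L(a)$ with $a\ge0$ occurs once in (1), except that $L(jp+h)$ occurs twice. Hence (1) identifies $p$-strict partitions with the families of paths satisfying
$$V_j(0)\ge U_j(0),\qquad U_j(h)=V_{j+1}(h),\qquad (V_j,U_j)=(G_{2j-1},G_{2j})\ \text{ for large }j.\tag{3}$$

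To translate (S) and (F), subtract:
$$\begin{aligned}
\tfrac12(U_j-U_{j+1})(c)&=N[jp+c+1,\ jp+p+c]-h,\\
\tfrac12(V_j-V_{j+1})(c)&=N[jp-c,\ jp+p-c-1]-h,\\
\alpha_j(d):=\tfrac12(V_j-U_j)(d)&=N[jp-d,\ jp+d]-d,\\
\beta_j(d):=\tfrac12(U_j-V_{j+1})(h-d)&=N[jp+h+1-d,\ jp+h+d]-d,\\
\gamma_j(d):=\tfrac12(V_j-U_{j+1})(d)&=N[jp-d,\ jp+p+d]-h-d.
\end{aligned}$$
The intervals in the first two lines run through all sets of $p$ consecutive positive integers. So the weak inequalities in (S) say exactly that $U_j\le U_{j+1}$ and $V_j\le V_{j+1}$. Assume these hold. Then the strictness clause in (S) says that $\gamma_j(0)\le0$. Also $\alpha_j(h),\beta_j(h),\gamma_j(h)\le0$, because the corresponding intervals contain $p$, $p-1$ and $2p$ integers.

From $d-1$ to $d$, each of $\alpha_j,\beta_j,\gamma_j$ increases by at most $1$. It increases by $1$ exactly when both new endpoints are parts. Thus the three patterns in (F) occur exactly when $\alpha_j$, $\beta_j$ or $\gamma_j$, respectively, steps from $0$ to $1$. Such a step is impossible at $d=h$.

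Since $\beta_j(0)=0$ and $\alpha_j(0)\ge0\ge\alpha_j(h)$, we conclude that $\lambda\in S_p$ if and only if

1. each $U$- or $V$-path with subscript $j$ lies weakly below both paths with subscript $j+1$;
2. for $j\ge1$, the paths $U_j,V_j$ meet, with $V_j>U_j$ before their first meeting and $V_j\le U_j$ from then on.

Under these conditions the sorted paths form a stack. Conversely, given a stack, condition 2 forces $V_j$ to follow $P_{2j}$ until it first meets $P_{2j-1}$, and to follow $P_{2j-1}$ afterwards, while $U_j$ does the opposite. The resulting family satisfies (3) and both conditions. ∎

The statistics can be read from the stack. By (2), and since $e=\sum_{j\ge0}L(jp+h)$, we have for all large $J$
$$\sum_{i=0}^{2J}\bigl(P_i(c)-P_i(c-1)\bigr)=1-2n_c,\qquad \sum_{j\ge0}\bigl(P_{2j}(h)-G_{2j}(h)\bigr)=2e.\tag{4}$$

## 3. Flipping corners

Define involutions of the data $(n,e)$ as follows, with unmentioned entries unchanged:
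$$\sigma_0:\ n_1\mapsto1-n_1,\qquad \sigma_c:\ n_c\leftrightarrow n_{c+1}\quad(0<c<h),\qquad \sigma_h:\ (n_h,e)\mapsto(-n_h,\ e+n_h).$$
They all preserve $k$. The group they generate is transitive on the vectors $n\in\mathbb Z^h$. Indeed, by permuting coordinates we can apply $x\mapsto-x$ and $x\mapsto1-x$, hence $x\mapsto x\pm1$, to any one coordinate.

**Lemma 2.** *For $0\le c\le h$, each of $S_p$ and $D_p$ has an involution $s_c$ that acts on $(n,e)$ as $\sigma_c$.*

*Proof.* On $D_p$, exchange the following part sizes for all $j$:

- for $s_0$, exchange $jp-1\leftrightarrow jp+1$ ($j\ge1$), and also insert the part $1$ if absent or delete it if present;
- for $s_c$ with $0<c<h$, exchange $jp+c\leftrightarrow jp+c+1$ and $jp-c\leftrightarrow jp-c-1$;
- for $s_h$, exchange $jp+h\leftrightarrow jp+h+1$.

On $S_p$, we change only column $c$ of the stack. List its entries $b_i$, $i\ge0$, with their neighbours:
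$$(a_i,b_i,a_i')=\begin{cases}
(P_i(1),\ P_i(0),\ P_i(1)),&c=0,\\
(P_i(c-1),\ P_i(c),\ P_i(c+1)),&0<c<h,\\
(P_{2i}(h-1),\ P_{2i}(h),\ P_{2i+1}(h-1)),&c=h.
\end{cases}$$
In the last case $b_i$ is the common endpoint of two paths. The sequences $(a_i)$ and $(a'_i)$ are weakly increasing. Put $\epsilon_i=b_i-(a_i+a_i')/2$. This is $1$ at a peak, $-1$ at a valley, and $0$ otherwise.

Call $i$ and $i+1$ *tied* if $P_i$ and $P_{i+1}$ do not meet outside column $c$. For $c=h$, use $P_{2i+1}$ and $P_{2i+2}$ instead. In either case a tie implies $a_i<a_{i+1}$ and $a'_i<a'_{i+1}$.

With the other columns fixed, the conditions on column $c$ are
$$|b_i-a_i|=|b_i-a_i'|=1,\qquad b_i\le b_{i+1},\qquad b_i=b_{i+1}\ \text{ for tied pairs},$$
together with eventual agreement with the ground paths. They force $\epsilon_i=0$ when $a_i\ne a_i'$, and $(\epsilon_i,\epsilon_{i+1})=(1,-1)$ on a tied pair. Call all other indices *free*. There are finitely many: for large $i$ we have $a_i\ne a'_i$ if $c>0$, while for $c=0$ all large pairs $2j-1,2j$ are tied. Group the free indices into *blocks* according to the value of $a_i$.

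*Claim: a choice of signs $\epsilon_i=\pm1$ at the free indices gives a stack if and only if the signs weakly increase within each block.*

Necessity is clear. For sufficiency we must check $b_i\le b_{i+1}$ when at least one of $i,i+1$ is free. If $a_i<a_{i+1}$, parity gives $b_i\le a_i+1\le a_{i+1}-1\le b_{i+1}$. The same argument applies if $a'_i<a'_{i+1}$. Otherwise all four neighbours are equal, and $i,i+1$ are not tied to each other. Then both lie in one block, or $i$ is tied to $i-1$ and $\epsilon_i=-1$, or $i+1$ is tied to $i+2$ and $\epsilon_{i+1}=1$. In each case $\epsilon_i\le\epsilon_{i+1}$, which proves the claim.

Define $s_c$ by making the replacement
$$(-)^u(+)^v\ \longmapsto\ (-)^v(+)^u$$
in every block. The blocks depend only on the other columns, so $s_c$ is an involution. It negates the sum $E$ of the free signs. The forced signs cancel, so $E=\sum_{i=0}^{2J}\epsilon_i$ for large $J$. Hence (4) gives
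$$E=\begin{cases}2n_1-1,&c=0,\\ n_{c+1}-n_c,&0<c<h,\\ -n_h,&c=h.\end{cases}$$
For the last line, $2E$ is the sum of the final steps of $P_0,\dots,P_{4J+1}$, which is $(1-2n_h)-1$.

By (4), changing column $c$ fixes every $n_d$ with $d\ne c,c+1$. It fixes $n_c+n_{c+1}$ if $0<c<h$, and it fixes $e$ if $c<h$. For $c=h$ the entries $b_i$ change by $-2E$ in total, so $e$ increases by $-E=n_h$. Thus $s_c$ acts as $\sigma_c$. ∎

**Example.** For $p=5$, the stack of $(5,5)$ begins with $(4,5,6),(4,5,6),(8,7,6)$ and continues with ground paths. In column $0$ the blocks are $\{0,1\}$ and $\{2\}$, with signs $--$ and $+$. Flipping gives $(6,5,6),(6,5,6),(6,7,6)$, so $s_0(5,5)=(7,3,1)$.

## 4. Far from the origin the two classes coincide

**Lemma 3.** *Let $n=(R,\dots,R)$ with $R>2|k|$. Then $S(n,k)=D(n,k)$ as sets, and both are empty if $k<0$.*

*Proof.* Let $X$ be the set of partitions into distinct parts of positive colour. Clearly $X\subseteq D_p$. Also $X\subseteq S_p$: any $p$ consecutive positive integers include just $h$ of positive colour, no part is divisible by $p$, and every pattern in (F) has an endpoint of negative colour. It therefore suffices to show that every $\lambda\in S(n,k)\cup D(n,k)$ lies in $X$ and has $k\ge0$.

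For each $c\in\{1,\dots,h\}$, let $j_{c,0}<\dots<j_{c,R-1}$ be the levels of the $R$ smallest parts of colour $c$. Call all parts other than these $hR$ parts *extra*. Then
$$k=\sum_{c=1}^h\sum_{i=0}^{R-1}(j_{c,i}-i)+(\text{sum of the levels of the extra parts}).$$
Every term is nonnegative. So $k\ge0$, and extra parts have level at most $k$.

An extra part of positive colour would have level at least $R>k$, so there is none. Since $n_c=R$ for all $c$, there is no part of negative colour either.

Next, $j_{c,k}=k$, since otherwise the terms with $k\le i<R$ would contribute at least $R-k>k$. Hence $jp+1,\dots,jp+h$ are parts for every $0\le j\le k$. A part $jp$ of colour $0$ would be extra, so would have $j\le k$, and would give $h+1$ parts in $[jp,jp+h]$. This is impossible in $S_p$, and $D_p$ allows no part of colour $0$ at all. Thus $\lambda\in X$. ∎

**Proof of Theorem A.** Given $(n,k)$, fix $R>2|k|$ and a word in the $\sigma_c$ carrying $n$ to $(R,\dots,R)$. Apply the corresponding involutions of $S_p$, and then those of $D_p$ in reverse order. By Lemmas 2 and 3 this is a bijection
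$$S(n,k)\longrightarrow S((R,\dots,R),k)=D((R,\dots,R),k)\longrightarrow D(n,k).$$
It preserves size, since $(n,k)$ determines the size. Finally, because $p$ is odd,
$$\prod_{p\nmid a}(1+q^a)=\prod_{p\nmid a}\frac{1-q^{2a}}{1-q^a}=\prod_{p\nmid a,\ a\text{ odd}}\frac1{1-q^a}.$$
This gives the remaining equality and completes the proof. ∎

## 5. Supplement: counting parts

Let $\ell^*(\lambda)$ be the number of parts of $\lambda$, with multiples of $p$ counted twice.

**Theorem B.**
$$\sum_{\lambda\in S_p}z^{\ell^*(\lambda)}x_1^{n_1}\cdots x_h^{n_h}t^e=\prod_{c=1}^h\prod_{j\ge0}(1+zx_ct^j)(1+zx_c^{-1}t^{j+1}).$$
*In particular, $\sum_{\lambda\in S_p}z^{\ell^*(\lambda)}q^{|\lambda|}=\prod_{p\nmid a}(1+zq^a)$.*

*Proof.* The right side is the same sum taken over $D_p$.

For $j\ge1$, the path $P_{2j}$ runs from $V_j(0)$ to $U_j(h)$, so it has $N[jp,jp+h]$ down steps. Similarly $P_{2j-1}$ has $N[jp-h,jp]$ up steps, and $P_0$ has $N[1,h]$ down steps. Thus $\ell^*$ counts the down steps of even-indexed paths and the up steps of odd-indexed paths.

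For $0<c<h$, the map $s_c$ only reorders steps within paths. The map $s_h$ reverses pairs of equal steps, one in an even-indexed path and one in an odd-indexed path. So $s_1,\dots,s_h$ preserve $\ell^*$ on $S_p$, as they clearly do on $D_p$.

In place of $s_0$ we use the following property, where $x=x_1$.

(∗) *On either side, the coefficient of any monomial in $x_2,\dots,x_h,t$ has the form $(1+zx)H$, where $H\in\mathbb Z[z,x^{\pm1}]$ is invariant under $x\mapsto1/x$.*

For the product this is evident. For the sum, fix all columns except column $0$. An even index with $\epsilon_i=1$ contributes a factor $zx$, an odd index with $\epsilon_i=-1$ contributes $z/x$, and all other indices contribute $1$. Tied pairs have the form $\{2j-1,2j\}$ and contribute $1$. The free indices are $0$ and the remaining such pairs, so they alternate in parity and are odd in number.

Put $[r]=x^{r-1}+x^{r-3}+\dots+x^{1-r}$. Summing over the sign sequences $(-)^u(+)^v$ in one block gives:

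| Block size | First index even | First index odd |
|---|---|---|
| $2r$ | $z^r[r+1]+z^{r-1}[r]$ | $z^r[r+1]+z^{r+1}[r]$ |
| $2r+1$ | $(1+zx)\,z^r[r+1]$ | $(1+z/x)\,z^r[r+1]$ |

There is an odd number of blocks of odd size, and their first indices are alternately even and odd, starting with even. Multiplying over the blocks proves (∗).

Let $\delta(n,k)\in\mathbb Z[z]$ be the difference between the coefficients of the two sides at $(n,k)$. By Lemmas 2 and 3 it vanishes for $k<0$. Suppose the theorem fails, and take the least $k$ for which $Z=\{n:\delta(n,k)\ne0\}$ is nonempty. The set $Z$ is stable under $\sigma_1,\dots,\sigma_h$.

Given $n\in Z$, fix the corresponding $n_2,\dots,n_h,e$. By (∗), the extreme exponents of $x$ in the difference are $-m$ and $m+1$ for some $m\ge0$. By minimality of $k$, the exponent $n_1$ maximizes $\binom{n_1}2$ among those that occur. So $\{n_1,1-n_1\}=\{-m,m+1\}$, and $\sigma_0n\in Z$. Transitivity now gives $Z=\mathbb Z^h$, contradicting Lemma 3.

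For the last assertion, set $x_c=q^c$ and $t=q^p$. ∎

## 6. Supplement: the crystal structure

For $0\le c\le h$, a box in column $jp+c+1$ or $jp-c$ of a Young diagram has *residue* $c$.

**Theorem C** ([TW, Theorem 1.11]). *The set $S_p$ has an $A^{(2)}_{p-1}$-crystal structure isomorphic to $B(\Lambda_0)$ in which $\tilde f_c$, when defined, adds a box of residue $c$.*

We map stacks to Nakajima monomials, as Tingley [T] did for partitions in type $A$. This section quotes one general theorem, the monomial realization of highest weight crystals, which we now state for our type.

For $|c-d|=1$, the Cartan matrix entry $C_{dc}$ is $-1$, doubled if $d=0$ and doubled if $c=h$ (so it is $-4$ if both hold). Take variables $Y_{c,b}$ with $0\le c\le h$ and $b\equiv c\pmod 2$, and put
$$A_{c,b+1}=Y_{c,b}\,Y_{c,b+2}\prod_{|d-c|=1}Y_{d,b+1}^{\,C_{dc}}.$$
For a Laurent monomial $M=\prod Y_{c,b}^{y_c(b)}$, consider those $b\equiv c\pmod2$ that maximize $\sum_{b'\le b}y_c(b')$. Put $\tilde f_cM=A_{c,b+1}^{-1}M$ for the smallest such $b$, and $\tilde e_cM=A_{c,b+1}M$ for the largest. The result is $0$ if the required $b$ does not exist.

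Kashiwara's theorem [K, Theorem 4.3], with his $Y_c(r)$ written as $Y_{c,2r+c}$, says that the connected component of $Y_{0,0}$ is isomorphic to the crystal graph of $B(\Lambda_0)$.

*Proof of Theorem C.* Using the triples of Section 3 in each column $c$, attach to a stack $P$ the monomial $M(P)$ with
$$y_c(b)=-\sum_{i:\ b_i=b}\epsilon_i .$$
The ground stack $G$ gives $Y_{0,0}$. Raising a valley in column $c$ from $b$ to $b+2$ multiplies $M(P)$ by $A_{c,b+1}^{-1}$. Indeed, it replaces $Y_{c,b}$ by $Y_{c,b+2}^{-1}$, and lowers the sum of the signs at height $b+1$ in an adjacent column $d$ by $|C_{dc}|$. Note also that the $\epsilon_i$ weakly decrease along the indices at any fixed height.

*The operators lift to stacks.* Suppose $\tilde f_c$ acts at $b$. Then $y_c(b)>0\ge y_c(b+2)$. So the last index $i$ at height $b$ is a valley, and
$$\text{if } b_{i-1}=b,\text{ then }\epsilon_{i-1}\ne1.\tag{5}$$
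Hence $i$ is not tied, and raising $b_i$ by $2$ gives a stack with monomial $\tilde f_cM(P)$. Symmetrically, if $\tilde e_c$ acts at $b$, then $y_c(b+2)<0$, and we may lower the first entry at height $b+2$.

*If $P\ne G$, then some $\tilde e_cM(P)$ is nonzero.* Let $P_r$ be the last path that differs from its ground path.

- If $r$ is even, then $P_r(h)=G_r(h)$, so $P_r$ has a down step. Let $c$ be the column where the first one starts.
- If $r$ is odd, then $G_{r+1}-P_r$ is nonnegative, weakly increasing and somewhere zero. So $P_r(0)=G_r(0)$, and $P_r$ has an up step. Let $c$ be the column where the last one ends.

In both cases the triple centred at $P_r(c)$ is a peak (for $c=h$, use $a_i\le a_i'$). Later triples in this column have sign $0$ or cancel in pairs of equal height. So the last nonzero value of $y_c$ is negative, and $\tilde e_cM(P)\ne0$.

Lowering decreases $\sum_{i,c}(P_i(c)-G_i(c))$, which is nonnegative by (1). Thus every stack can be lowered to $G$, and the image of $M$ is the component of $Y_{0,0}$. The map $M$ is injective by induction on this sum. Two stacks with the same monomial are either both $G$, or can both be lowered at the same $c,b$. Each is then recovered from the lowered stack by raising the last entry equal to $b$ in column $c$. This identifies $S_p$ with $B(\Lambda_0)$.

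*The operator $\tilde f_c$ adds one box.* In Lemma 1, the assignment of $P_{2j-1}(d),P_{2j}(d)$ to $U_j(d),V_j(d)$ depends only on whether these two paths meet before column $d$. A move in column $c$ can alter the assignment of unequal values only if $c<h$ and it creates or destroys a meeting with no meeting in an adjacent column. At such a meeting $(\epsilon_{2j-1},\epsilon_{2j})=(1,-1)$.

Destroying such a meeting contradicts (5). Creating one would mean that, before the move, the first index at height $b+2$ was a valley, contradicting $y_c(b+2)\le0$.

By (1), therefore, exactly one value $L(a)$ changes. It increases by $1$, and $a=jp+c$ or $jp-c-1$ for some $j$. Since $L(a)$ is the length of column $a+1$ of the Young diagram, one box of residue $c$ is added. ∎
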